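\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Rm}{\mathcal{R}}

\begin{document}

\title{\bf Scalar invariants and the regular centre of dynamical spherically symmetric space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient covariant Sakharov Criterion is proved for time-dependent spherically symmetric metrics, with no assumption on their behaviour at $r=0$. The centre is smooth if and only if all the scalar curvature invariants are bounded. This is also equivalent to the boundedness of $\Box^nZ$ and $\Box^n(\kappa/r)$ for every $n$, where $Z$ is the Sakharov invariant and $\kappa$ is the Hayward surface gravity. The first equivalence rests on a pointwise inequality: away from trapping horizons, the $k$-th derivative of the Riemann tensor is controlled by finitely many invariants of order at most $2k+2$, and this order is optimal. As a consequence, at bounded areal radius, non-scalar curvature singularities can only occur where a trapping horizon is approached. Finally, the regular black holes of Vaidya type with a smooth centre are classified, and the analytic ones are found to be static.
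\end{abstract}

\section{Introduction}

Gravitational wave signals \cite{LIGO} and horizon-scale images \cite{EHT} agree well with the black holes (BHs) of General Relativity, but they do not probe the interior, where the theory predicts a singularity. This leaves room for regular BHs, in which the singularity is replaced by a core of finite curvature. Since a BH forms, accretes and evaporates, a test of regularity should apply to time-dependent metrics.

The word ``regular'' has several meanings. One may ask that the scalar curvature invariants be bounded, that the curvature measured in parallel frames be bounded, or that the metric extend smoothly. In Lorentzian signature these requirements are different, as shown by plane waves and by the non-scalar, or ``whimper'', singularities of Refs.~\cite{EK,ES}. Our purpose is to determine how they are related in a spherically symmetric (SS) space-time.

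Coll\'eaux, Chinaglia and Zerbini \cite{CCZ} proposed a covariant Sakharov Criterion for dynamical SS space-times, based on the scalar $Z=(1-\nabla r\cdot\nabla r)/r^2$, where $r$ is the areal radius. Sebastiani and Zerbini \cite{SZ} worked it out for static metrics with $g_{tt}g_{rr}=-1$. Assuming that $Z$ is a power series in $r$, they showed that the boundedness of all the scalars $\Box^nZ$ forces $Z$ to be even, in agreement with Giacchini, de Paula Netto and Modesto \cite{Giac}.

The strongest result known to us is due to Antonelli and Sebastianutti \cite{AS}. They consider static metrics whose two metric functions are a power of $r$ times a function which is smooth and non-vanishing at $r=0$. In this class they prove that all the invariants are finite exactly when both powers vanish, $g_{rr}(0)=1$, and the odd Taylor coefficients are absent. They suspect that the result also holds for functions which grow or decay faster than any power, and leave this open. In the dynamical case, invariants without derivatives of the curvature were analysed in Ref.~\cite{FT}, while the parity conditions of a smooth centre are taken as the definition of regularity in the recent Ref.~\cite{TAL}. Inequalities among invariants without derivatives can be found in Refs.~\cite{DMS,Smolic}.

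Here we remove both the staticity and the assumption on the behaviour at $r=0$. Thus no Taylor expansion is available at the start, and its existence has to be proved. Moreover, in a dynamical space-time the squares of the curvature tensors are no longer sums of squares, and a large curvature might be invisible to the invariants. We show that this happens only to a limited extent, which we determine.

In Section {\bf 2} we fix the notation. Section {\bf 3} contains the pointwise bound on the curvature (Theorem \ref{T1}) and its optimality. In Section {\bf 4} we prove the dynamical Sakharov Criterion (Theorem \ref{T2}), and in Section {\bf 5} we apply it to BHs with varying mass. Section {\bf 6} contains the conclusions, and the Appendix deals with parallel frames along geodesics.

The signature is $(-,+,+,+)$, smooth means $C^\infty$, and the constant $C$ may change from line to line. No field equation or energy condition is used.

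\section{Curvature in dynamical spherically symmetric space-time}

We use the formalism of Kodama and Hayward \cite{Kodama,Hay98}. The metric is
\begin{equation}
ds^2=\gamma_{ab}dx^adx^b+r(x^a)^2dS^2\,,\qquad a,b=0,1\,,
\end{equation}
and is smooth for $r>0$. Let $D_a$ be the covariant derivative of the Lorentzian two-metric $\gamma_{ab}$. We set
\begin{equation}
\chi=D^ar\,D_ar\,,\qquad Z=\frac{1-\chi}{r^2}\,,\qquad P_{ab}=\frac{D_aD_br}{r}\,,\qquad P=\gamma^{ab}P_{ab}=\frac{2\kappa}{r}\,.
\end{equation}
Trapping horizons lie in the set $\chi=0$, and there $\kappa$ is the Hayward surface gravity. The Kodama vector $K^a=\epsilon^{ab}D_br$ is orthogonal to $\nabla r$, and $K\cdot K=-\chi$.

Where $\chi\neq0$ there is a preferred orthonormal frame, the Kodama frame,
\begin{equation}
(e_0,e_1)=\frac{(K,\nabla r)}{\sqrt\chi}\quad(\chi>0)\,,\qquad
(e_0,e_1)=\frac{(\nabla r,K)}{\sqrt{-\chi}}\quad(\chi<0)\,,
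\end{equation}
completed by $e_2=r^{-1}\partial_\theta$ and $e_3=(r\sin\theta)^{-1}\partial_\phi$. For a real or complex tensor $T$, we denote by $|T|^2$ the sum of the squared moduli of its components in this frame, and by $\langle\,,\rangle$ the corresponding Hermitian product. A dot denotes the complex bilinear extension of the metric. The warped product formulae give
\begin{equation}
R_{2323}=Z\,,\qquad R_{a2b2}=R_{a3b3}=-P_{ab}\,,\qquad P=R_{0202}-R_{1212}\,,
\label{riem}
\end{equation}
and, for the derivatives along $e_a$,
\begin{equation}
\nabla_ae_0=\omega_ae_1\,,\qquad\nabla_ae_1=\omega_ae_0\,,\qquad\nabla_ae_2=\nabla_ae_3=0\,.
\label{conn}
\end{equation}
Here $\omega_a=-rP_{a0}/\sqrt\chi$ if $\chi>0$, and $\omega_a=rP_{a1}/\sqrt{-\chi}$ if $\chi<0$.

We write $\Rm_k$ for the $k$-th covariant derivative of the Riemann tensor. By an \emph{invariant} we mean a complete metric contraction of a product $\Rm_{j_1}\otimes\dots\otimes\Rm_{j_s}$ with $s\geq1$. Its \emph{order} is $\max j_i$ and its \emph{dimension} is $d=\sum(j_i+2)$.

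Finally, we need an identity for angular derivatives. Let $a\wedge b$ be the Lorentz generator $w\mapsto(a\cdot w)b-(b\cdot w)a$, acting on tensors as a derivation. Given a vector $e$ tangent to the sphere at a point, choose the rotational Killing field $\zeta$ which equals $e$ there and has that point on its equator. At that point $\nabla_w\zeta=r^{-1}(\nabla r\wedge e)w$ for every $w$. Hence $\mathcal L_\zeta T=0$ gives, for every spherically symmetric tensor field $T$,
\begin{equation}
\nabla_eT=\frac1r\,(\nabla r\wedge e)\,T\,.
\label{killing}
\end{equation}
By linearity this also holds for complex $e$.

\subsection{The Schwarzschild gauge}

Where $\chi\neq0$, one may label the integral curves of $\nabla r$ by a coordinate $t$. Then
\begin{equation}
ds^2=-A(t,r)dt^2+\frac{dr^2}{B(t,r)}+r^2dS^2\,,\qquad AB>0\,,\qquad\chi=B=1-r^2Z\,.
\label{gauge}
\end{equation}
It is convenient to introduce
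\begin{equation}
c=\sqrt{AB}\,,\qquad U=\frac1c\,\partial_t\,,\qquad L_\pm=\partial_r\pm U\,.
\end{equation}
The vectors $L_\pm$ are null. For $B>0$ the Kodama frame is $e_0=\sqrt B\,U$, $e_1=\sqrt B\,\partial_r$. Since $D^aD_ar=B\,\partial_r\ln c$, one has
\begin{equation}
q\equiv\partial_r\ln c=\frac{rP}{B}\,.
\label{q}
\end{equation}
Thus $Z$ and $P$ determine the metric up to a reparametrization of $t$. On functions of $(t,r)$ the four-dimensional d'Alembertian is
\begin{equation}
\Box f=B\left(-U^2f+\partial_r^2f+q\,\partial_rf+\frac2r\,\partial_rf\right).
\label{box}
\end{equation}
Using $[\partial_r,U]=-qU$, one finds $(L_\mp+q)L_\pm=\partial_r^2-U^2+q\partial_r$. As a result, Eq.~(\ref{box}) takes the characteristic form
\begin{equation}
(L_\mp+q)\,L_\pm(rf)=\frac{r\,\Box f+rPf}{B}\,.
\label{char}
\end{equation}

\section{Curvature bounds from scalar invariants}

In a static region with $\chi>0$, the components of $\Rm_k$ with an odd number of time indices vanish. Hence $|\Rm_k|^2$ is itself an invariant of order $k$. In general the following holds.

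\begin{theorem}\label{T1}
For every $k\geq0$ there are finitely many invariants $I_i$, of order at most $2k+2$ and dimensions $d_i$, and a constant $C_k$, all depending only on $k$, such that
\begin{equation}
|\Rm_k|\leq C_k\,\Lambda_k^{k+2}\left(1+\frac{r\Lambda_k}{\sqrt{|\chi|}}\right)^{k+2},\qquad\Lambda_k=\max_i|I_i|^{1/d_i}\,,
\label{main}
\end{equation}
at every point with $\chi\neq0$ of every SS space-time. The order $2k+2$ cannot be lowered.
\end{theorem}

The proof has two steps. First we show that the curvature is bounded in some radially boosted frame. Then we use Eq.~(\ref{killing}) to return to the Kodama frame, however large the boost may be.

Let $n_\pm=e_1\pm e_0$ and $m=e_2+ie_3$, so that $n_+\cdot n_-=m\cdot\bar m=2$. The generators $N$ of radial boosts and $\Sigma$ of rotations about $e_1$ are defined by
\begin{equation}
Nn_\pm=\pm n_\pm\,,\quad Nm=N\bar m=0\,,\qquad\Sigma m=m\,,\quad\Sigma\bar m=-\bar m\,,\quad\Sigma n_\pm=0\,.
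\end{equation}
On tensors, $N$ is self-adjoint with integer eigenvalues, the boost weights. Spherical symmetry gives $\Sigma\Rm_k=0$. Each antisymmetric pair of indices carries a weight of modulus at most one, so the weights of $\Rm_k$ lie between $-(k+2)$ and $k+2$.

\subsection{A frame with bounded curvature}

We use three classical results on a finite-dimensional representation $V$ of a complex reductive group $G$.
\begin{itemize}
\item[(i)] Let $G$ be connected, and let $V$ carry a Hermitian product invariant under a maximal compact subgroup. If $\langle X\xi,\xi\rangle=0$ for every $X$ in the Lie algebra of $G$, then the orbit $G\xi$ is closed (Kempf and Ness \cite{KN}).
\item[(ii)] Two distinct closed orbits are separated by an invariant polynomial \cite{MFK}.
\item[(iii)] For $G=O(4,\mathbb C)$ acting on a direct sum of tensor spaces, every invariant polynomial is a linear combination of a constant and complete contractions (Weyl \cite{Weyl}).
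\end{itemize}
The application of minimal vectors \cite{KN,RS} to curvature tensors is due to Hervik and collaborators \cite{Hervik,HOW}. The reduction to vectors fixed by a subgroup is an instance of a principle of Luna \cite{Luna}. What we need is the following quantitative version.

\begin{lemma}\label{L1}
For every $n$ there are finitely many invariants $I_i$ of order at most $n$ and a constant $C$ with this property. If $\Lambda>0$ and $|I_i|\leq\Lambda^{d_i}$ for all $i$ at a point with $\chi\neq0$, then for some real $\beta$
\begin{equation}
|e^{\beta N}\Rm_j|\leq C\Lambda^{j+2}\,,\qquad j=0,\dots,n\,.
\label{boosted}
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $V$ be the direct sum of the spaces of complex tensors of ranks $4,\dots,n+4$. The product $\langle\,,\rangle$ is invariant under the maximal compact subgroup of $SO(4,\mathbb C)$ formed by the matrices which are real in the basis $ie_0,e_1,e_2,e_3$. Let $\mathcal M$ be the closed cone of real $\xi\in V$ with $\Sigma\xi=0$ and $\langle N\xi,\xi\rangle=0$.

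For $\xi\in\mathcal M$ we claim that $\langle X\xi,\xi\rangle=0$ for all $X\in so(4,\mathbb C)$. For the three spatial rotations this holds because they act as real antisymmetric operators, and for $N$ it holds by definition. For the other two boosts, note that the rotation by $\pi$ about $e_1$ is unitary, fixes $\xi$ and changes their sign. These six generators span the algebra.

By (i), the $SO(4,\mathbb C)$ orbit of $\xi$ is closed. So is its $O(4,\mathbb C)$ orbit, which is the union of that orbit and its image under a reflection. If $\xi\neq0$, (ii) and (iii) provide a complete contraction which does not vanish at $\xi$. The unit sphere of $\mathcal M$ is compact, so finitely many contractions $I_i$ have no common zero on it. If $I_i$ has $s_i$ factors, homogeneity gives
\begin{equation}
|\xi|\leq C\max_i|I_i(\xi)|^{1/s_i}\,,\qquad\xi\in\mathcal M\,.
\label{cone}
\end{equation}

Now take $\xi=(\Lambda^{-j-2}\Rm_j)_{j\leq n}$, so that $|I_i(\xi)|\leq1$. Let $\xi_*$ be a point of least norm in the closure of the set $\{e^{\beta N}\xi:\beta\in\mathbb R\}$. This closure is boost invariant, so $|e^{\beta N}\xi_*|^2$ has a minimum at $\beta=0$, and $\xi_*\in\mathcal M$. By continuity $I_i(\xi_*)=I_i(\xi)$. Thus $|\xi_*|\leq C$ by Eq.~(\ref{cone}), and $|e^{\beta N}\xi|\leq2C$ for some $\beta$. \hfill$\blacksquare$

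\medskip
By Eq.~(\ref{riem}), $Z$ and $P$ are components of boost weight zero. Hence the case $n=0$ already gives
\begin{equation}
|Z|+|P|\leq C\Lambda^2\,.
\label{ZP}
\end{equation}

\subsection{Return to the Kodama frame}

Put $E_\pm=\frac12\,n_\pm\wedge m$ and $Y=E_++\varepsilon E_-$, where $\varepsilon$ is the sign of $\chi$. The operator $E_\pm$ changes the boost weight by $\pm1$. For both signs of $\chi$ one has $\nabla r=\frac12\sqrt{|\chi|}\,(n_++\varepsilon n_-)$, so Eq.~(\ref{killing}) reads $\nabla_mT=r^{-1}\sqrt{|\chi|}\;YT$.

We apply this identity to $\Rm_{k+j-1}$ and contract its first $j-1$ derivative slots with $m$. Since $Ym=0$, this contraction commutes with $Y$. Induction on $j$ gives
\begin{equation}
Y^j\,\Rm_k=\left(\frac{r}{\sqrt{|\chi|}}\right)^{j}\Rm_{k+j}(\underbrace{m,\dots,m}_{j},\,\cdot\,)\,.
\label{Yj}
\end{equation}
The next lemma shows that a boost cannot make all these tensors small at once.

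\begin{lemma}\label{L2}
Let $T$ be a tensor with $\Sigma T=0$ whose boost weights lie between $-p$ and $p$. Then, for every real $\beta$,
\begin{equation}
|T|\leq C\sum_{j=0}^p|e^{\beta N}Y^jT|\,,
\end{equation}
where $C$ depends only on $p$ and on the rank of $T$.
\end{lemma}

\noindent{\it Proof.} Suppose $\beta\geq0$, and let $\Pi$ be the orthogonal projection on the non-negative boost weights. Then $|\Pi T'|\leq|e^{\beta N}T'|$ for every tensor $T'$. The tensors in the statement form a finite-dimensional space. It is therefore enough to show that the linear map $T\mapsto(\Pi Y^jT)_{0\leq j\leq p}$, which does not depend on $\beta$, is injective on this space.

Let $F_+=\frac12\,\bar m\wedge n_-$. The non-zero actions of $E_+$ and $F_+$ on the null basis are
\begin{equation}
E_+n_-=m\,,\qquad E_+\bar m=-n_+\,,\qquad F_+m=n_-\,,\qquad F_+n_+=-\bar m\,.
\end{equation}
With $H=N+\Sigma$, one reads off
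\begin{equation}
[E_+,F_+]=H\,,\qquad[H,E_+]=2E_+\,,\qquad[H,F_+]=-2F_+\,.
\end{equation}
In a finite-dimensional representation of this $sl(2,\mathbb C)$ algebra, $E_+^w$ is injective on the eigenspace $H=-w$, for every integer $w\geq0$.

Now let $T\neq0$ and $\Pi T=0$. The largest weight present in $T$ is $-w$, with $1\leq w\leq p$. Its component $T_{-w}$ is annihilated by $\Sigma$, and so $HT_{-w}=-wT_{-w}$. Therefore
\begin{equation}
\Pi Y^wT=E_+^wT_{-w}\neq0\,,
\end{equation}
which proves injectivity. For $\beta\leq0$ one exchanges the roles of $n_+$ and $n_-$. \hfill$\blacksquare$

\medskip
We can now prove Eq.~(\ref{main}). Take the invariants of Lemma \ref{L1} with $n=2k+2$, any $\Lambda>\Lambda_k$, and the corresponding $\beta$. Apply Lemma \ref{L2} to $\Rm_k$ with $p=k+2$. The boost fixes $m$, so Eqs.~(\ref{Yj}) and (\ref{boosted}) give
\begin{equation}
|\Rm_k|\leq C\sum_{j=0}^{k+2}\left(\frac{r}{\sqrt{|\chi|}}\right)^{j}|e^{\beta N}\Rm_{k+j}|
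\leq C\Lambda^{k+2}\sum_{j=0}^{k+2}\left(\frac{r\Lambda}{\sqrt{|\chi|}}\right)^{j}.
\end{equation}
Letting $\Lambda\to\Lambda_k$, we obtain the inequality.

\subsection{Optimality and non-scalar singularities}\label{opt}

To complete the proof of Theorem \ref{T1}, we construct a metric for which all the invariants of order at most $2k+1$ tend to zero as $r\to0$, while $|\Rm_k|$ is unbounded along a curve on which $\chi=1$. Let
\begin{equation}
ds^2=-(1-h)dv^2+2\,dv\,dr+r^2dS^2\,,\qquad h=\sum_{i\geq1}\lambda_i^{-k-3/4}\,\varphi(\lambda_iv)\,\psi_i(r)\,.
\label{ex}
\end{equation}
The function $\varphi$ is smooth with compact support, and $\varphi(s)=s^{k+1}$ near $s=0$. The $\psi_i$ are smooth, with disjoint supports contained in $[\frac34r_i,\frac54r_i]$, where $r_i=2^{-i}$ and $\psi_i(r_i)=1$. The large numbers $\lambda_i$ are chosen below.

Consider a single term and write $\lambda=\lambda_i$. For the rescaled metric $\lambda\,ds^2$ use the coordinates $\tilde v=\lambda v$, $r$, and normal coordinates $y$ on the sphere of radius $\sqrt\lambda$, whose metric we call $d\sigma_\lambda^2$. Then
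\begin{equation}
\lambda\,ds^2=\left[-\lambda^{-1}d\tilde v^2+2\,d\tilde v\,dr+r^2d\sigma_\lambda^2\right]+\lambda^{-k-7/4}\varphi(\tilde v)\psi_i(r)\,d\tilde v^2\,.
\end{equation}
The metric in brackets is flat. Its coefficients, those of its inverse, and each of their derivatives are bounded uniformly in $\lambda\geq1$, for $|y|\leq1$ and $r$ in the support of $\psi_i$. Hence the coordinate components of each $\Rm_j$ of the rescaled metric are $O(\lambda^{-k-7/4})$.

An invariant of the original metric with $s$ factors and dimension $d$ is $\lambda^{d/2}$ times the rescaled one. If its order is at most $2k+1$, then $d\leq s(2k+3)$, and
\begin{equation}
I=O\left(\lambda^{d/2-s(k+7/4)}\right)=O\left(\lambda^{-s/4}\right).
\end{equation}
Enumerate these invariants. Choose $\lambda_i\geq1$ so large that $|h|\leq1/2$ and the first $i$ of them have modulus less than $1/i$, for $r$ in the support of $\psi_i$. Outside the supports the metric is flat. Thus each of these invariants tends to zero as $r\to0$, uniformly in $v$.

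On the other hand, $h=O(v^{k+1})$ near $v=0$. The radial null geodesic $v=0$ has affine parameter $r$. Along it $\chi=1$, and the Kodama frame $e_0=\partial_v$, $e_1=\partial_v+\partial_r$ is parallel. One has $R_{vv}=r^{-1}\partial_vh+O(v^{k+1})$, and the other Ricci components are $O(v^{k+1})$. As a result,
\begin{equation}
(\nabla^k{\rm Ric})(e_0,\dots,e_0)\Big|_{v=0,\;r=r_i}=\frac{(k+1)!\,\lambda_i^{1/4}}{r_i}\longrightarrow\infty\,.
\end{equation}
This completes the proof of Theorem \ref{T1}. For $k=0$, the example has unbounded tidal forces at the centre, although every invariant built from the Riemann tensor and its first derivative tends to zero there.

The bound (\ref{main}) refers to the Kodama frame. In the Appendix we transfer it to parallel frames, with the following result.

\begin{corollary}\label{C1}
Consider a geodesic of finite affine length in a SS space-time, along which $r$ is bounded above and $\chi$ is bounded away from zero. If the invariants of order at most $2k+2$ are bounded along it, then $\Rm_0,\dots,\Rm_k$ are bounded in every parallel frame along it.
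\end{corollary}

In particular, a geodesic can end at a non-scalar curvature singularity only if $\liminf|\chi|=0$ or $\limsup r=\infty$ along it.

The condition on $\chi$ cannot be dropped. The metric $-2\,du\,dv+r(u)^2dS^2$ has $\chi=0$. Its invariants are polynomials in $1/r,r',r'',\dots$, and boost invariance leaves them unchanged under $r^{(j)}\to\lambda^jr^{(j)}$. Hence they depend on $r$ alone. For $r=1+|u|^{3/2}$, $u<0$, they are all bounded, while $R_{uu}=-2r''/r$ diverges along the null geodesics with affine parameter $u$. Divergent tidal forces on static horizons are discussed in Ref.~\cite{BEOZ}.

\section{The covariant Sakharov Criterion in the dynamical case}

Let the metric (\ref{gauge}) be given for $t$ in an open interval $J$ and $0<r<r_0$. We only assume that $A$ and $B$ are smooth on this open set and that $AB>0$. Geometrically, the integral curves of $\nabla r$ are followed from a cylinder of constant $r$ down to $r\to0$. A function is called \emph{bounded} if it is bounded on $J'\times(0,r_1]$ for every compact $J'\subset J$ and every $r_1<r_0$.

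\begin{theorem}\label{T2}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] Every curvature invariant is bounded.
\item[\rm(b)] The scalars $\Box^nZ$ and $\Box^nP$ are bounded for every $n\geq0$.
\item[\rm(c)] $A$ and $B$ are smooth functions of $(t,r^2)$ up to $r=0$, with $A(t,0)>0$ and $B(t,0)=1$.
\item[\rm(d)] In the Cartesian coordinates $(t,\vec x)$, with $|\vec x|=r$, the metric extends to a smooth Lorentzian metric on $J\times\{|\vec x|<r_0\}$.
\end{itemize}
\end{theorem}

We begin with the elementary implications. They use Whitney's theorem \cite{Whitney}: a smooth function of $(t,r)$ which is even in $r$ is a smooth function of $(t,r^2)$. In Cartesian coordinates,
\begin{equation}
ds^2=-A\,dt^2+d\vec x^{\,2}+\frac ZB\,(\vec x\cdot d\vec x)^2\,.
\end{equation}
If (c) holds, then $Z$ and, by Eq.~(\ref{q}), $P$ are smooth functions of $(t,r^2)$. This gives (d), (a) and (b).

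Conversely, assume (d) and restrict the metric to the $x^1$ axis, where $g_{tt}=-A$, $g_{11}=1/B$ and $g_{22}=1$. These functions are smooth and even in $x^1$. Rotational symmetry at the origin gives $B(t,0)=1$, and non-degeneracy gives $A(t,0)>0$. Thus (c) holds.

It remains to derive (c) from (a) and from (b). In both cases $Z$ and $P$ are bounded, in the first one by Eq.~(\ref{ZP}). Hence $B\to1$ as $r\to0$, the function $B$ is positive everywhere, and $B^{\pm1}$ are bounded.

Let $W^k$ be the algebra of smooth functions on $J\times(0,r_0)$ whose partial derivatives up to order $k$ are bounded. A function which belongs to every $W^k$ is smooth up to $r=0$, since all its derivatives are locally Lipschitz there. From Eq.~(\ref{q}),
\begin{equation}
c(t,r)=c(t,r_1)\exp\left(-\int_r^{r_1}q(t,s)\,ds\right),\qquad\text{so that}\qquad q\in W^k\ \Rightarrow\ c^{\pm1}\in W^k\,.
\label{cW}
\end{equation}
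It is now enough to prove the following statement:
\begin{equation}
\text{$Z$ and $P$ are smooth up to $r=0$, and their odd $r$-derivatives vanish there.}
\label{goal}
\end{equation}
Indeed, by Eqs.~(\ref{gauge}) and (\ref{q}) the same is then true of $B$, $c$ and $A=c^2/B$, and $c(t,0)>0$. The even extensions of these functions are smooth, and Whitney's theorem gives (c).

\subsection{The case of bounded curvature invariants}

Assume (a). By Theorem \ref{T1}, all the Kodama components of all the $\Rm_k$ are bounded functions of $(t,r)$. Let $\mathcal A$ be the algebra generated by these components, by $r$ and by $B^{\pm1/2}$. Then $\mathcal A\subset W^0$.

We call a component even or odd according to the number of its indices which are equal to $1$ or $2$. We also call $r$ odd and $B^{\pm1/2}$ even. At this stage these are only labels. Let $\mathcal A_+$ and $\mathcal A_-$ be the spans of the even and of the odd monomials. By Eq.~(\ref{riem}), $Z,P\in\mathcal A_+$, and therefore $q\in\mathcal A_-$.

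For $T=\Rm_k$ and $a=0,1$, Eq.~(\ref{conn}) gives
\begin{equation}
e_a(T_{i_1\dots i_n})=(\nabla T)_{a\,i_1\dots i_n}+\omega_a\sum T_{i_1\dots\bar\imath\dots i_n}\,,\qquad\omega_a=\frac{r\,R_{a202}}{\sqrt B}\,.
\end{equation}
The sum runs over the slots containing $0$ or $1$, and the bar exchanges these two values. Here $\omega_0$ is odd and $\omega_1$ is even. Moreover $e_0r=0$, $e_1r=\sqrt B$ and $B=1-r^2R_{2323}$. It follows that
\begin{equation}
U\mathcal A_\pm\subset\mathcal A_\pm\,,\qquad\partial_r\mathcal A_\pm\subset\mathcal A_\mp\,.
\label{closed}
\end{equation}
Suppose $\mathcal A\subset W^k$. Then $c\in W^k$ by Eq.~(\ref{cW}). For $f\in\mathcal A$, both $\partial_rf$ and $\partial_tf=c\,Uf$ belong to $W^k$, and so $\mathcal A\subset W^{k+1}$. By induction, every element of $\mathcal A$ is smooth up to $r=0$.

Next, let $X=e_1\wedge e_2$. By Eq.~(\ref{killing}), $XT=rB^{-1/2}\,\nabla_{e_2}T=O(r)$. The generator $X$ is anti-Hermitian, so
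\begin{equation}
|e^{\pi X}T-T|\leq\pi|XT|=O(r)\,.
\end{equation}
The rotation $e^{\pi X}$ reverses $e_1$ and $e_2$, and thus changes the sign of the odd components only. Hence these components are $O(r)$. Every odd monomial contains an odd factor, so every element of $\mathcal A_-$ vanishes at $r=0$. By Eq.~(\ref{closed}), $\partial_r^{2j+1}Z$ and $\partial_r^{2j+1}P$ belong to $\mathcal A_-$. This proves (\ref{goal}).

\subsection{The case of bounded $\Box^nZ$ and $\Box^nP$}

Assume (b), and let $\mathcal F$ be the family of all the $\Box^nZ$ and $\Box^nP$. The operator $\Box$ is hyperbolic, and its coefficients depend on the unknowns $Z$ and $P$. We will carry the smoothness inwards from $r>0$ along the characteristics of Eq.~(\ref{char}). Two facts are needed.

\begin{lemma}\label{L3}
Let $k\geq0$.
\begin{itemize}
\item[\rm(1)] If $f,\tilde f\in W^0$ and $rf,r\tilde f\in W^k$, then $rf\tilde f\in W^k$. For $k\geq1$ one also has $f\in W^{k-1}$.
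\item[\rm(2)] If $a,b,S\in W^k$, and $w$ is smooth for $r>0$ and satisfies $(\partial_r+b\,\partial_t+a)w=S$, then $w\in W^k$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} (1) The case $k=0$ is clear. For $k\geq1$, put $\phi=rf$. Since $\phi\to0$ as $r\to0$,
\begin{equation}
f(t,r)=\int_0^1(\partial_r\phi)(t,sr)\,ds\in W^{k-1}\,.
\end{equation}
The Leibniz rule for $\partial^\alpha(rf)$ then shows that $r\,\partial^\alpha f$ is bounded for $|\alpha|=k$. The same holds for $\tilde f$. In a derivative of order at most $k$ of $rf\tilde f$, each term either has at most $k-1$ derivatives on each of $f$ and $\tilde f$, or is $\tilde f\,r\partial^\alpha f$ or $f\,r\partial^\alpha\tilde f$ with $|\alpha|=k$. All these terms are bounded.

(2) Let $k=0$. Given a compact $J'\subset J$, choose a compact interval $J''\subset J$ containing $J'$ in its interior. Since $b$ is bounded, for small $\delta$ the curves $dt/dr=b$ issuing from $J'\times(0,\delta]$ reach $r=\delta$ without leaving $J''$. The function $w$ is bounded on $J''\times\{\delta\}$, and Gronwall's inequality bounds it along these curves. For $k\geq1$ we argue by induction, so that $w\in W^{k-1}$. One has
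\begin{equation}
(\partial_r+b\,\partial_t+a+\partial_tb)\,\partial_tw=\partial_tS-w\,\partial_ta\,,
\end{equation}
with coefficients and source in $W^{k-1}$. Hence $\partial_tw\in W^{k-1}$, and the original equation gives $\partial_rw\in W^{k-1}$. \hfill$\blacksquare$

\medskip
We claim that $rf\in W^k$ for every $f\in\mathcal F$ and every $k$. For $k=0$ this follows from (b). Suppose that it holds for some $k$. Then $B=1-r(rZ)$, $1/B$, $q=(rP)/B$ and $c^{\pm1}$ belong to $W^k$. Since $\Box f\in\mathcal F$, part (1) of the lemma shows that the right side of Eq.~(\ref{char}) belongs to $W^k$. By part (2), $L_\pm(rf)\in W^k$. Since
\begin{equation}
\partial_r=\tfrac12(L_++L_-)\,,\qquad\partial_t=\tfrac c2(L_+-L_-)\,,
\end{equation}
we get $rf\in W^{k+1}$, which proves the claim. By part (1) again, every $f\in\mathcal F$ is smooth up to $r=0$.

Taylor expansions are now legitimate, and we can extend the parity argument of Refs.~\cite{Giac,SZ}. Let $\mathcal P_j$ be the algebra of functions, smooth up to $r=0$, whose Taylor coefficients of $r,r^3,\dots,r^{2j-1}$ vanish for all $t$. For $j=0$ no coefficient is required to vanish. This algebra is stable under $\partial_t$, $r\partial_r$ and composition with smooth functions.

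Suppose $\mathcal F\subset\mathcal P_j$. Then $B^{\pm1}$ and, by Eq.~(\ref{q}), $c^{\pm1}$ belong to $\mathcal P_j$. For $f\in\mathcal F$, Eq.~(\ref{box}) gives
\begin{equation}
\partial_r^2f+\frac2r\,\partial_rf=\frac{\Box f}{B}+U^2f-\frac PB\,r\partial_rf\in\mathcal P_j\,.
\end{equation}
Let $f_{2j+1}(t)$ be the coefficient of $r^{2j+1}$ in $f$. The coefficient of $r^{2j-1}$ on the left is $(2j+1)(2j+2)f_{2j+1}$, while on the right it is zero. Hence $\mathcal F\subset\mathcal P_{j+1}$. By induction (\ref{goal}) holds, and the proof of Theorem \ref{T2} is complete.

\subsection{Static examples}

For static Lorentzian metrics, the equivalence of (a) and (c) is the main theorem of Ref.~\cite{AS}, now without any hypothesis on the form of $A$ and $B$. It confirms the expectation expressed there: if one of these functions grows or decays faster than any power, some invariant is unbounded. It also covers logarithmic, fractional and oscillating behaviour.

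Both scalars in (b) are needed. As a first example, take
\begin{equation}
B=1\,,\qquad A=\left(1+\frac\ell r\right)^2,\qquad\ell>0\,.
\end{equation}
Here $Z$ and the Ricci scalar vanish identically, but $P=-\ell/[r^2(r+\ell)]$ diverges. Thus a criterion based on $Z$ and its covariant derivatives alone, as stated in Ref.~\cite{SZ}, is not sufficient for a general SS metric. As a second example, $A=1/B$ gives $P=0$ for every $B$, including singular ones. In the case $A=B$ treated in Ref.~\cite{SZ}, one has $P=-2Z-rZ'$, so the second scalar is determined by the first.

\section{Regular black holes with varying mass}

A common way to model formation and evaporation \cite{Hay06} is to let the mass of a static regular BH depend on the advanced time. This leads to
\begin{equation}
ds^2=-B\,dv^2+2\,dv\,dr+r^2dS^2\,,\qquad B=1-r^2Z(v,r)\,,
\label{vaidya}
\end{equation}
where $Z$ is smooth for $r>0$. In these coordinates,
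\begin{equation}
P=-2Z-r\partial_rZ\,,\qquad\Box f=2\,\partial_v\partial_rf+\frac2r\,\partial_vf+\frac1{r^2}\,\partial_r(r^2B\,\partial_rf)\,.
\label{vbox}
\end{equation}
One might expect that it suffices to take $Z$ even in $r$ at each $v$. The correct condition is much stronger.

\begin{corollary}\label{C2}
All the invariants of the metric (\ref{vaidya}) are bounded near $r=0$, locally uniformly in $v$, if and only if $Z$ is smooth up to $r=0$ and its Taylor series in $r$ is even and independent of $v$. In this case the centre is smooth.
\end{corollary}

\noindent{\it Proof.} Under either condition $Z$ is bounded, so $B\to1$. The integral curves of $\nabla r$ satisfy $dv/dr=1/B$. We label them by the value $t$ of $v$ at a small radius $r=\delta$. Near any given point of the centre this puts the metric in the form (\ref{gauge}), and $t-v$ is at most of order $\delta$. Thus Theorem \ref{T2} applies.

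Consider the class of functions, smooth up to $r=0$, with an even and $v$-independent Taylor series. If $Z$ belongs to this class, Eq.~(\ref{vbox}) shows that $P$ does too, and that $\Box$ preserves the class. Hence (b) holds.

Conversely, let (a) hold. Then $c$, $Z$ and $P$ are smooth and even in the chart $(t,r)$. The lines of constant $v$ are the integral curves of $L_-$, which is smooth up to $r=0$, and $v=t$ at $r=\delta$. Hence $(v,r)$ is also a smooth chart up to $r=0$. In it, the radial derivative is $L_-$, and $\partial_v$ is a non-vanishing smooth multiple of $U$. In the chart $(t,r)$, the first of Eqs.~(\ref{vbox}) becomes
\begin{equation}
r\,UZ=P+2Z+r\,\partial_rZ\,.
\end{equation}
The Taylor series of the left side is odd and that of the right side is even, so both vanish. Thus $UZ$ and $\partial_vZ$ vanish to all orders at $r=0$. Consequently $L_-^jZ=\partial_r^jZ$ at $r=0$ for every $j$, and the Taylor series of $Z$ at fixed $v$ is even and independent of $v$. \hfill$\blacksquare$

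\medskip
In particular, if $Z$ is real analytic in $r\in[0,r_0)$ for each $v$, a smooth centre is possible only when $\partial_vZ=0$, that is, when the metric is static.

For example, the Bardeen BH with varying mass has $Z=2M(v)(r^2+\ell^2)^{-3/2}$. It passes the static test at each instant. However, from $R=12Z+8r\partial_rZ+r^2\partial_r^2Z$ one finds
\begin{equation}
\Box R=\frac{48}{\ell^3\,r}\,\frac{dM}{dv}+O(1)\,.
\end{equation}
On the other hand, the model with a Minkowski core \cite{Culetu,SV}, namely $Z=2M(v)\,r^{-3}e^{-\ell/r}$, has a vanishing Taylor series. Its centre is smooth for every smooth function $M(v)$.

\section{Conclusions}

We have shown that a time-dependent SS metric has a smooth centre exactly when its scalar curvature invariants are bounded. The same information is contained in the iterated d'Alembertians of two scalars, $Z$ and $\kappa/r$, which gives a covariant Sakharov Criterion that is both necessary and sufficient. The existence of a Taylor expansion at the centre, assumed in the earlier static results, is here a consequence of the criterion.

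At finite order the dynamical problem differs from the static one. To control $k$ derivatives of the curvature one needs invariants of order $2k+2$, rather than $k$. With this number of derivatives, scalar invariants also control parallel frames along geodesics, as long as $r$ stays bounded and trapping horizons are not approached.

We should note two limitations. The invariants in Theorem \ref{T1} are obtained by compactness, and we have not listed them, although conditions (b) and (c) of Theorem \ref{T2} are explicit. Furthermore, the results are local. They do not establish geodesic completeness or the stability of inner horizons, and they do not apply to rotating BHs.

\section*{Appendix: A note on parallel frames along geodesics}

We prove Corollary \ref{C1}. Let $s\in[0,s_*)$ be the affine parameter, with $s_*<\infty$, and let a dot over a function denote $d/ds$. Let $p$ be the tangent vector, $L$ the conserved angular momentum, and $r\leq r_1$. By Theorem \ref{T1}, the norms $|\Rm_j|$ with $j\leq k$ are bounded along the geodesic. Hence so are $Z$, $P_{ab}$ and $\omega_a$. It is enough to show that parallel vectors have bounded Kodama components.

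We first consider $p$ itself. Its angular part has length $L/r$. One of its other two components is $\pm\dot r/\sqrt{|\chi|}$, and the last one is fixed in modulus by the constant $p\cdot p$. Thus
\begin{equation}
|p|^2\leq C\mathcal E\,,\qquad\mathcal E=1+\dot r^2+\frac{L^2}{r^2}\,.
\end{equation}
The geodesic equation gives
\begin{equation}
\ddot r=rP_{ab}p^ap^b+\frac{\chi L^2}{r^3}\,,\qquad
\dot{\mathcal E}=2r\dot r\left(P_{ab}p^ap^b-\frac{ZL^2}{r^2}\right).
\end{equation}
Therefore $|\dot{\mathcal E}|\leq C|\dot r|\,\mathcal E$. On an interval where $r$ is monotonic, $\ln\mathcal E$ changes by at most $Cr_1$.

If $L=0$, then $\mathcal E=1$ at every zero of $\dot r$, and so $\mathcal E$ is bounded. Let $L\neq0$. At a zero of $\dot r$ one has
\begin{equation}
\ddot r\geq\frac{L^2}{r^3}-Cr\left(1+\frac{L^2}{r^2}\right).
\end{equation}
Hence there is a $\delta>0$ such that every zero of $\dot r$ with $r<\delta$ is a non-degenerate minimum of $r$. Given $s$, let $s_0\leq s$ be the last value at which $\dot r=0$ and $r\geq\delta$, or let $s_0=0$ if there is none. The interval $(s_0,s]$ contains at most one zero of $\dot r$, since two minima would be separated by a maximum. It follows that
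\begin{equation}
\mathcal E(s)\leq e^{2Cr_1}\max\left\{\mathcal E(0),\;1+\frac{L^2}{\delta^2}\right\}.
\end{equation}
Thus $|p|$ is bounded.

Next, $|\nabla e_0|$ is bounded. For the derivatives along $e_0$ and $e_1$ this follows from Eq.~(\ref{conn}). The angular derivatives are $\nabla_ee_0=r^{-1}(e_0r)\,e$. The factor $r^{-1}e_0r$ vanishes if $\chi>0$, and its square is $-\chi/r^2\leq Z$ if $\chi<0$.

Finally, for a real parallel vector $X$ one has $|X|^2=X\cdot X+2(e_0\cdot X)^2$, with $X\cdot X$ constant. Therefore
\begin{equation}
\left|\frac{d}{ds}|X|^2\right|\leq4\,|\nabla_pe_0|\,|X|^2\leq C|X|^2\,.
\end{equation}
Since $s_*$ is finite, $|X|$ is bounded, and Corollary \ref{C1} follows.

\begin{thebibliography}{99}

\bibitem{LIGO} B.~P.~Abbott et al., Phys. Rev. Lett. {\bf 116} (2016) 061102.

\bibitem{EHT} Event Horizon Telescope Collaboration, Astrophys. J. Lett. {\bf 875} (2019) L1.

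\bibitem{EK} G.~F.~R.~Ellis and A.~R.~King, Commun. Math. Phys. {\bf 38} (1974) 119.

\bibitem{ES} G.~F.~R.~Ellis and B.~G.~Schmidt, Gen. Rel. Grav. {\bf 8} (1977) 915.

\bibitem{CCZ} A.~Coll\'eaux, S.~Chinaglia and S.~Zerbini, \emph{Non-polynomial Lagrangian approach to regular black holes}, arXiv:1712.03730.

\bibitem{SZ} L.~Sebastiani and S.~Zerbini, \emph{Some remarks on non-singular spherically symmetric space-times}, Astronomy {\bf 1} (2022) 99.

\bibitem{Giac} B.~L.~Giacchini, T.~de Paula Netto and L.~Modesto, \emph{Action principle selection of regular black hole metrics}, Phys. Rev. D {\bf 104} (2021) 084072.

\bibitem{AS} T.~Antonelli and M.~Sebastianutti, \emph{Singularity and differentiability at the origin of static and spherically symmetric black holes}, arXiv:2509.15477.

\bibitem{FT} F.~Fayos and R.~Torres, \emph{On the causal characterization of singularities in spherically symmetric spacetimes}, arXiv:1204.4651.

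\bibitem{TAL} F.~Thaalba, J.~Arrechea and S.~Liberati, \emph{A parity selection rule for regular black holes}, arXiv:2608.02481.

\bibitem{DMS} J.~Draga\v{s}evi\'c, I.~Moslavac and I.~Smoli\'c, \emph{Weighing the curvature invariants}, arXiv:2502.12242.

\bibitem{Smolic} I.~Smoli\'c, \emph{Partial orderings of curvature invariants}, arXiv:2603.08775.

\bibitem{Kodama} H.~Kodama, Prog. Theor. Phys. {\bf 63} (1980) 1217.

\bibitem{Hay98} S.~A.~Hayward, Class. Quant. Grav. {\bf 15} (1998) 3147.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. {\bf 732}, Springer (1979) 233.

\bibitem{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer (1994), Chapter 1.

\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press (1939).

\bibitem{RS} R.~W.~Richardson and P.~J.~Slodowy, J. London Math. Soc. {\bf 42} (1990) 409.

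\bibitem{Hervik} S.~Hervik, \emph{A spacetime not characterised by its invariants is of aligned type II}, arXiv:1109.2551.

\bibitem{HOW} S.~Hervik, M.~Ortaggio and L.~Wylleman, \emph{Minimal tensors and purely electric or magnetic spacetimes of arbitrary dimension}, arXiv:1203.3563.

\bibitem{Luna} D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. {\bf 29} (1975) 231.

\bibitem{BEOZ} K.~A.~Bronnikov, E.~Elizalde, S.~D.~Odintsov and O.~B.~Zaslavskii, \emph{Horizons vs. singularities in spherically symmetric space-times}, arXiv:0805.1095.

\bibitem{Whitney} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. {\bf 10} (1943) 159.

\bibitem{Hay06} S.~A.~Hayward, Phys. Rev. Lett. {\bf 96} (2006) 031103.

\bibitem{Culetu} H.~Culetu, \emph{On a regular modified Schwarzschild spacetime}, arXiv:1305.5964.

\bibitem{SV} A.~Simpson and M.~Visser, \emph{Regular black holes with asymptotically Minkowski cores}, Universe {\bf 6} (2020) 8.

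\end{thebibliography}

\end{document}
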